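# The canonical Wick–anti-Wick Morita bimodule by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumaier and Waldmann proved that the canonical bundle of a pseudo-Kähler manifold carries a canonical Morita equivalence bimodule between the Wick and anti-Wick star products. We give a short proof that uses no connection, curvature or Weyl bundle. It rests on one observation: the transpose of a left anti-Wick multiplication is a right Wick multiplication. In a supplement we recover the original Fedosov formulation and show that the two bimodules are canonically isomorphic.

## 1. Introduction

Let $M$ be a pseudo-Kähler manifold of complex dimension $n\ge1$, not necessarily compact, with Kähler form $\omega=\frac i2 g_{k\bar l}\,dz^k\wedge d\bar z^l$. Let $\Omega=\lambda\Omega_1+\lambda^2\Omega_2+\cdots$ be any formal series of closed complex $(1,1)$-forms. These data determine a Wick product $\star_+$ and an anti-Wick product $\star_-$ on $C^\infty(M)[[\lambda]]$.

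Write $K=\Lambda^{n,0}T^*M$, $dz=dz^1\wedge\dots\wedge dz^n$ and $\nu=2\lambda$. Repeated indices are summed.

### Known results

Karabegov [K1] constructed such products from commutants of differential operators. Bordemann and Waldmann [BoW] and Neumaier [N] constructed them by Fedosov's method [F]. The Fedosov product built from $\Omega$ equals Karabegov's product for the form $\omega+\Omega$. This is due to [K2] for $\Omega=0$ and to [N] in general, and we reprove it in Section 4.

That $\star_+$ and $\star_-$ are Morita equivalent follows from their characteristic classes [K3, N] and the classification of Bursztyn and Waldmann [BuW]. That argument gives no preferred bimodule.

Neumaier and Waldmann [NW, Theorem 4 and Corollary 3] constructed a *canonical* equivalence bimodule on $\Gamma(K)[[\lambda]]$. Their proof uses two Fedosov connections, conversion between three fibrewise orderings, a cancellation of Ricci terms, a further Fedosov recursion, and a cited Morita criterion. It is the only proof I know. Later work on bundles [K5, Y] concerns products of a single type.

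### The result

In a holomorphic chart, let $A^t$ denote the transpose of a differential operator $A$ with respect to Lebesgue measure. Transposition reverses products, fixes multiplication operators, and changes the signs of $\partial_k$ and $\partial_{\bar l}$.

**Theorem 1.** *The formulas*
$$
f\triangleright(u\,dz)=(f\star_+u)\,dz,\qquad
(u\,dz)\triangleleft h=\big((h\star_-\,\cdot\,)^t\,u\big)\,dz \tag{1}
$$
*do not depend on the chart. They make $\Gamma(K)[[\lambda]]$ a Morita equivalence bimodule, with $\star_+$ acting on the left and $\star_-$ on the right. Both actions are bidifferential, reduce to pointwise multiplication at $\lambda=0$, and depend only on the complex manifold $M$ and the forms $\omega,\Omega$.*

*Moreover, for every local holomorphic function $a$ and local holomorphic $n$-form $\eta$,*
$$
\bar a\triangleright s=\bar a s,\qquad s\triangleleft a=sa,\qquad f\triangleright\eta=f\eta. \tag{2}
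$$

The existence of a canonical bimodule is the theorem of [NW]. What is new is formula (1) and the resulting proof, the identities (2), and the isomorphism in Theorem 2(c). It is remarked in [NW] that the actions constructed there have no separation of variables properties.

The whole proof, including the construction of the star products, is in Sections 2 and 3. Besides standard facts about manifolds, it uses only the Poincaré lemma for polynomials and Morita's theorem. Section 4 compares the result with the formulation in [NW] and is not used in the proof.

Section 2 is Karabegov's construction. Transposes of the operators (3) also occur in his work on trace densities [K4]. Acting on $K$ from the right by transposes is the familiar side-changing idea for $\mathcal D$-modules [HTT, §1.2].

## 2. The two star products

An *operator* means a power series in $\lambda$ whose coefficients are differential operators. On a small chart $U$, choose a potential $\Phi=\Phi_0+\lambda\Phi_1+\cdots$ with $\omega+\Omega=\frac i2\partial\bar\partial\Phi$. Put
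$$
Q_l^\pm=(\partial_{\bar l}\Phi)\pm\nu\,\partial_{\bar l}. \tag{3}
$$
For a fixed sign, these $n$ operators commute. Let $\mathcal A_\pm$ be the algebra of operators that commute with all $\bar z^l$ and all $Q_l^\pm$.

**Lemma 1** (Karabegov). *For each $f\in C^\infty(U)[[\lambda]]$ there is exactly one $A_f^\pm\in\mathcal A_\pm$ with $A^\pm_f1=f$.*

*Proof.* Fix the sign. The differential operators commuting with all $\bar z^l$ are those involving only the derivatives $\partial_k$. Call this ring $\mathcal P$.

Put $x_l=\partial_{\bar l}\Phi_0$ and $\xi^l=g^{k\bar l}\partial_k$, so that $\xi^l(x_m)=\delta^l_m$. The $\xi^l$ commute, because their brackets are $(1,0)$-fields annihilating every $x_m$. Hence each $C\in\mathcal P$ is uniquely a polynomial in the $\xi^l$, with smooth coefficients on the left. Its constant term is $C1$, and $[C,x_l]=\partial C/\partial\xi^l$. The Poincaré lemma for polynomials therefore says:

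$(*)$ If $B_1,\dots,B_n\in\mathcal P$ satisfy $[B_l,x_m]=[B_m,x_l]$, there is exactly one $C\in\mathcal P$ with $[C,x_l]=B_l$ and $C1=0$.

Note that $Q_l\equiv x_l \pmod\lambda$, and that $[\,\cdot\,,Q_l]$ preserves $\mathcal P[[\lambda]]$.

For uniqueness, suppose $A\in\mathcal A_\pm$ and $A1=0$. A lowest nonzero coefficient of $A$ would commute with all $x_l$ and annihilate $1$, contradicting $(*)$.

For existence, start with $A=f$. Suppose $[A,Q_l]=\lambda^rB_l+O(\lambda^{r+1})$. The Jacobi identity gives $[[A,Q_l],Q_m]=[[A,Q_m],Q_l]$, so $(*)$ applies to the $B_l$. Then $A-\lambda^rC$ has the same value on $1$ and commutes with the $Q_l$ modulo $\lambda^{r+1}$. Iterate. ∎

The recursion shows that $A_f^\pm h$ is bidifferential in $f$ and $h$. Its first step gives
$$
A_f^\pm=f\pm\nu\,g^{k\bar l}(\partial_{\bar l}f)\,\partial_k+O(\lambda^2).
$$

Changing the potential adds antiholomorphic functions to the $Q_l^\pm$. Changing coordinates replaces them by linear combinations with antiholomorphic coefficients. Elements of $\mathcal P$ commute with all antiholomorphic functions, so $\mathcal A_\pm$ is independent of both choices. By uniqueness, the $A_f^\pm$ are globally defined. Set
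$$
f\star_+h=A^+_hf,\qquad f\star_-h=A^-_fh. \tag{4}
$$
Uniqueness also gives $A_1=\mathrm{id}$ and $A_fA_h=A_{A_fh}$ for each sign. So both products are unital and associative. They are the Wick and anti-Wick products of $\omega+\Omega$.

Holomorphic functions $a$ and the operators $(\partial_k\Phi)\pm\nu\partial_k$ lie in $\mathcal A_\pm$. Thus
$$
A_a^\pm=a,\qquad A^\pm_{\partial_k\Phi}=(\partial_k\Phi)\pm\nu\partial_k,\qquad A_f^\pm\bar a=\bar af. \tag{5}
$$

## 3. Proof of Theorem 1

**The bimodule in a chart.** By (4), $\mathcal A_-$ consists of the left $\star_-$-multiplications, and $\mathcal A_+$ consists of the right $\star_+$-multiplications. Transposition fixes $\bar z^l$ and exchanges $Q_l^-$ with $Q_l^+$. Therefore
$$
\boxed{(\mathcal A_-)^t=\mathcal A_+.}
$$
Putting $Th=(A_h^-)^t1$, we get
$$
(u\,dz)\triangleleft h=(u\star_+Th)\,dz. \tag{6}
$$
This commutes with the left action, by associativity of $\star_+$. It is a right $\star_-$-action, because $(A^-_{f\star_-h})^t=(A^-_h)^t(A^-_f)^t$. Both actions are unital and bidifferential, and they are pointwise at $\lambda=0$. The identities (2) follow from (5).

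**Change of chart.** Let $w$ be another chart, with $dw=J\,dz$. Since $J$ is holomorphic, (5) gives
$$
f\star_+(uJ)=f\star_+u\star_+J=(f\star_+u)J.
$$
So the left action does not depend on the chart.

The two Lebesgue measures differ by the factor $J\bar J$. Hence the transpose of $A=A_h^-$ in the chart $w$ is
$$
(J\bar J)^{-1}A^t\,J\bar J=J^{-1}A^tJ,
$$
since $A^t\in\mathcal A_+$ commutes with $\bar J$. Thus both charts give $(u\,dw)\triangleleft h=A^t(Ju)\,dz$. The bimodule is therefore global and involves no choices.

**Morita equivalence.** Let $B_\pm=(C^\infty(M)[[\lambda]],\star_\pm)$ and $N=\Gamma(K)[[\lambda]]$. By Morita's theorem [AF, §22], it suffices to show two things:

1. $N$ is a finitely generated projective generator over $B_+$.
2. Every $B_+$-endomorphism of $N$ is $\,\cdot\triangleleft h$ for a unique $h\in B_-$.

Since $K$ is a direct summand of a trivial bundle, there are $s_1,\dots,s_m\in\Gamma(K)$ and $\varphi_1,\dots,\varphi_m\in\Gamma(K^*)$ with $\sum_j\varphi_j(s_j)=1$. Take a partition of unity $\chi_a$ subordinate to a locally finite cover by charts $z_a$. Define
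$$
\tilde\varphi_j(s)=\sum_a\frac{s}{dz_a}\star_+\big(\chi_a\,\varphi_j(dz_a)\big).
$$
By (1), $\tilde\varphi_j:N\to B_+$ is $B_+$-linear. It equals $\varphi_j$ modulo $\lambda$.

The element $\sum_j\tilde\varphi_j(s_j)=1+O(\lambda)$ is invertible, so $N$ is a generator. The endomorphism $s\mapsto\sum_j\tilde\varphi_j(s)\triangleright s_j$ is $\mathrm{id}+O(\lambda)$, hence invertible, and it factors through $B_+^m$. So $N$ is finitely generated and projective.

Now let $F$ be a $B_+$-endomorphism of $N$. Modulo $\lambda$ it is an endomorphism of the line bundle $K$, so it is multiplication by a unique function $h_0$. Apply the same argument to $\lambda^{-1}(F-\,\cdot\triangleleft h_0)$ and iterate. This gives a unique $h=\sum\lambda^rh_r$ with $F=\,\cdot\triangleleft h$. ∎

## 4. Supplement: comparison with the Fedosov formulation

We now prove the statement of [NW] in its original wording and show that it describes the same bimodule. We use no lemma of [NW]. We do use Fedosov's theorem for a single star product, since it defines the objects in that wording.

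### Notation and statement

Let $W$ be the space of formal series in $\lambda$ and the fibre coordinates $y^k,\bar y^l$ of $TM$, with smooth coefficients. *Degree* means total degree, with $\deg y^k=\deg\bar y^l=1$ and $\deg\lambda=2$. Put $\zeta_k=g_{k\bar l}\bar y^l$. For $\kappa=+1,0,-1$, the fibrewise Wick, Weyl and anti-Wick products are
$$
a\circ_\kappa b=a\exp\!\Big(\lambda(\kappa+1)\overleftarrow{\partial_{y^k}}\,\overrightarrow{\partial_{\zeta_k}}+\lambda(\kappa-1)\overleftarrow{\partial_{\zeta_k}}\,\overrightarrow{\partial_{y^k}}\Big)b.
$$
They extend to $W$-valued forms, with graded commutators. Let $S=\exp(\lambda\partial_{y^k}\partial_{\zeta_k})$. Then $S^{\mp1}$ carries $\circ_\pm$ to $\circ_0$, and we write $\hat a_\pm=S^{\mp1}a_\pm$.

Let $\delta=dz^k\wedge\partial_{y^k}+d\bar z^l\wedge\partial_{\bar y^l}$. On $q$-forms homogeneous of order $p$ in $y,\bar y$, let
$$
\delta^{-1}=(p+q)^{-1}\big(y^k\iota_{\partial_k}+\bar y^l\iota_{\partial_{\bar l}}\big),
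$$
with $\delta^{-1}=0$ if $p=q=0$. Let $\sigma$ project onto $p=q=0$. Then $\delta\delta^{-1}+\delta^{-1}\delta+\sigma=\mathrm{id}$.

The Kähler connection $D$ has $D^2=\frac i\lambda\operatorname{ad}R$, where $R$ is a $(1,1)$-form bilinear in $y$ and $\bar y$. Fedosov's theorem ([F], [N, §3]) gives unique one-forms $r_\pm$ of degree at least $3$ with
$$
\delta r_\pm=R+\Omega+Dr_\pm+\tfrac i\lambda r_\pm\circ_\pm r_\pm,\qquad\delta^{-1}r_\pm=0. \tag{7}
$$
They are computed recursively by applying $\delta^{-1}$ to the right side of the first equation. Each function $f$ has a unique lift $\tau_\pm(f)\in W$ with $\sigma\tau_\pm(f)=f$ that is annihilated by $\mathcal D_\pm=-\delta+D+\frac i\lambda\operatorname{ad}_\pm r_\pm$. The lift depends differentially on $f$, and
$$
f*_\pm h=\sigma\big(\tau_\pm(f)\circ_\pm\tau_\pm(h)\big)
$$
is a star product.

Let $D^L$ be the Kähler connection on $W\otimes K$. Following [NW], define on $q$-forms
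$$
\mathcal D^L\Psi=-\delta\Psi+D^L\Psi+\tfrac i\lambda\big(\hat r_+\circ_0\Psi-(-1)^q\,\Psi\circ_0\hat r_-\big).
$$
No negative power of $\lambda$ appears, since the two recursions (7) agree modulo $\lambda$.

**Theorem 2.**

(a) ([NW, Theorem 4]) *We have $(\mathcal D^L)^2=0$, and $\sigma$ maps the flat sections bijectively onto $\Gamma(K)[[\lambda]]$. If $\tau^L$ is its inverse, then*
$$
f\blacktriangleright s=\sigma\big(\hat\tau_+(f)\circ_0\tau^Ls\big),\qquad
s\blacktriangleleft h=\sigma\big(\tau^Ls\circ_0\hat\tau_-(h)\big)
$$
*define a $(*_+,*_-)$-bimodule deformation of $\Gamma(K)$.*

(b) ([K2, N]) *We have $*_\pm=\star_\pm$.*

(c) *There is a canonical operator $I=\mathrm{id}+O(\lambda)$ on $\Gamma(K)[[\lambda]]$ that maps the bimodule (1) isomorphically onto the bimodule in (a). In particular, the latter is a Morita equivalence bimodule.*

### Proof of (a)

In a chart, let $d=\partial+\bar\partial$ be the flat connection for which $y^k$ and $\zeta_k$ are parallel. It commutes with $S$. Using the Christoffel symbols $\Gamma^k_{ij}$, put
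$$
\Gamma=\Gamma^k_{ij}y^i\zeta_k\,dz^j,\qquad
\vartheta=\zeta_k\,dz^k-g_{k\bar l}y^k\,d\bar z^l,\qquad
\alpha_\pm=\Gamma+\vartheta+2ir_\pm.
$$
Checking on generators gives $D=d+\nu^{-1}\operatorname{ad}\Gamma$ and $-\delta=\nu^{-1}\operatorname{ad}\vartheta$, for each of the three products. Also
$$
d\Gamma+\nu^{-1}\Gamma\circ\Gamma=2iR,\qquad D\vartheta=0,\qquad\nu^{-1}\vartheta\circ\vartheta=-2i\omega.
$$
In the first identity, both sides are bilinear in $y,\zeta$ and have the same adjoint action. The second holds because $D$ is metric and torsion-free. The third follows from $[y^k,\zeta_j]=\nu\delta^k_j$. Together with (7), these give
$$
\mathcal D_\pm=d+\nu^{-1}\operatorname{ad}_\pm\alpha_\pm,\qquad
d\alpha_\pm+\nu^{-1}\alpha_\pm\circ_\pm\alpha_\pm=-2i(\omega+\Omega)=\partial\bar\partial\Phi. \tag{8}
$$

We have $S^{\mp1}\Gamma=\Gamma\mp\lambda\Gamma^k_{kj}dz^j$, and the connection form of $K$ is $-\Gamma^k_{kj}dz^j$. Hence
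$$
\mathcal D^L(\psi\otimes dz)=\Big(d\psi+\nu^{-1}\big(\hat\alpha_+\circ_0\psi-(-1)^q\psi\circ_0\hat\alpha_-\big)\Big)\otimes dz. \tag{9}
$$
By (8), $\hat\alpha_+$ and $\hat\alpha_-$ have the same central curvature. So $(\mathcal D^L)^2=0$.

The rest is Fedosov's standard argument. The operator $H=\delta^{-1}(\mathcal D^L+\delta)$ raises degree, so
$$
\Psi=s+H\Psi \tag{10}
$$
has a unique solution, and $\sigma\Psi=s$. Every flat lift of $s$ solves (10). Conversely, if $\Psi$ solves (10), then $Y=\mathcal D^L\Psi$ satisfies $\delta^{-1}Y=0$ and $\mathcal D^LY=0$. Thus $Y=\delta^{-1}\delta Y=HY$, which forces $Y=0$.

By (8) and (9), flat sections are preserved by left multiplication by $\hat\tau_+(f)$ and by right multiplication by $\hat\tau_-(h)$. This gives the bimodule, whose actions are pointwise modulo $\lambda$. ∎

### A common normal form

For a function $\phi$, let $\phi^y=\phi(z+y,\bar z)$ denote its formal Taylor series in $y$. Put
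$$
\alpha_0=\zeta_k\,dz^k-\bar\partial(\Phi^y-\Phi).
$$
This is a coordinate analogue of the connections in [CLL]. It does not depend on the choice of potential, is fixed by $S$, and equals $\vartheta$ up to terms of degree at least $2$. For each of the three products,
$$
d\alpha_0=-\partial\bar\partial(\Phi^y-\Phi),\qquad \nu^{-1}\alpha_0\circ\alpha_0=\partial\bar\partial\Phi^y.
$$
So its curvature is again $\partial\bar\partial\Phi$.

We conjugate both $\alpha_\pm$ to $\alpha_0$ by Fedosov's gauge method. Let $W'\supset W$ consist of the series in $\lambda^{\pm1},y,\zeta$ with degree bounded below and finitely many monomials of each degree.

**Lemma 2.** *For each sign, the chart determines an element $G_\pm\in W'$, equal to $1$ plus terms of positive degree, such that*
$$
\nu\,dG_\pm=G_\pm\circ_\pm\alpha_\pm-\alpha_0\circ_\pm G_\pm. \tag{11}
$$
*Conjugation by $G_\pm$ is an automorphism of $(W,\circ_\pm)$ that leaves $\sigma$ unchanged.*

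*Proof.* Consider the ideals $\mathfrak a=(\zeta_k,d\bar z^l)$ and $\mathfrak b=(y^k,dz^k)$ for the undeformed product. For $\circ_+$, $\mathfrak a$ is a right ideal and $\mathfrak b$ is a left ideal. For $\circ_-$ the sides are reversed.

Therefore $\mathcal I=\mathfrak a\cap\mathfrak b$ is closed under $\circ_\pm$ and $\nu^{-1}[\cdot,\cdot]_\pm$, and $\sigma[b,\cdot\,]_\pm=0$ for $b\in\mathcal I$. The space $\mathcal I$ is also stable under $d$, $D$ and $\delta^{-1}$. It contains $R$ and $\Omega$, hence $r_\pm$ by the recursion. So $\alpha_\pm\in\mathcal I$, and clearly $\alpha_0\in\mathcal I$.

Fix the sign. Suppose $\alpha\in\mathcal I$ has curvature $\partial\bar\partial\Phi$, and the lowest term $\beta$ of $\alpha-\alpha_0$ has degree $m\ge2$. Subtracting the two curvature equations gives $\delta\beta=0$ in degree $m-1$. Thus $\beta=\delta b$, where $b=\delta^{-1}\beta\in\mathcal I$ has degree $m+1$.

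Put $G=\exp_\circ(-b/\nu)$ and $X=-\nu^{-1}\operatorname{ad}b$. The gauge transform
$$
G\circ\alpha\circ G^{-1}-\nu\,dG\circ G^{-1}=e^X\alpha+\frac{e^X-1}{X}\,db
$$
lies in $\mathcal I$ and has the same curvature. It equals $\alpha-\beta$ up to terms of degree greater than $m$. Conjugation by $G$ is $e^X$, which preserves $W$ and $\sigma$.

Start from $\alpha_\pm$ and repeat for $m=2,3,\dots$. The product of the successive factors converges degree by degree to $G_\pm$. ∎

### Proof of (b)

Let $\mathcal F\subset(W,\circ_0)$ be the algebra of flat sections of $d+\nu^{-1}\operatorname{ad}\alpha_0$. By Lemma 2,
$$
j_\pm(f)=\hat G_\pm\circ_0\hat\tau_\pm(f)\circ_0\hat G_\pm^{-1}
$$
is an isomorphism from the $*_\pm$-algebra of the chart onto $\mathcal F$. Its inverse is $\sigma_\pm=\sigma S^{\pm1}$.

Every $a\in\mathcal F$ satisfies $[a,\zeta_k]=\nu\partial_{y^k}a=\nu\partial_ka$. Direct substitution shows that $\mathcal F$ contains $z^k+y^k$ and $(\partial_k\Phi)^y+\zeta_k$. For both signs, these are the images under $j_\pm$ of $z^k$ and $\partial_k\Phi$.

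The map $\sigma_+$ annihilates $W\circ_0y^k$ and $\zeta_k\circ_0W$. The map $\sigma_-$ annihilates $y^k\circ_0W$ and $W\circ_0\zeta_k$. It follows that
$$
\begin{aligned}
f*_+z^k&=z^kf,& f*_+\partial_k\Phi&=(\partial_k\Phi)f+\nu\partial_kf,\\
z^k*_-f&=z^kf,& \partial_k\Phi*_-f&=(\partial_k\Phi)f-\nu\partial_kf.
\end{aligned}
$$
By (5), the same formulas hold for $\star_\pm$. Lemma 1, with $z$ and $\bar z$ interchanged, gives for each sign:

$(**)$ An operator commuting with all $z^k$ and all $(\partial_k\Phi)\pm\nu\partial_k$ is determined by its value on $1$.

By associativity, $(**)$ applies to $f*_+\cdot\,$ and $f\star_+\cdot\,$, so they are equal. The same holds for $\,\cdot*_-f$ and $\,\cdot\star_-f$. ∎

### Proof of (c)

*The local isomorphism.* The operator $T$ in (6) and the operator $T'=j_+^{-1}j_-$ are both isomorphisms from $\star_-$ to $\star_+$. Both fix $z^k$ and $\partial_k\Phi$: for $T$ this follows from (5), and for $T'$ it was shown above. So $T'T^{-1}$ fixes $1$ and commutes with right $\star_+$-multiplication by these functions. By $(**)$, $T'=T$.

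Put $e=\hat G_+^{-1}\circ_0\hat G_-$ and $s_z=\sigma(e)\,dz=(1+O(\lambda))\,dz$. By (9) and (11), $e\otimes dz$ is flat. Equation (10) has a unique solution over $W'$ as well, so $e\otimes dz=\tau^Ls_z$.

The identity $j_-=j_+T$ reads $e\circ_0\hat\tau_-(h)=\hat\tau_+(Th)\circ_0e$. Thus $s_z\blacktriangleleft h=Th\blacktriangleright s_z$. Comparing with (6), we see that
$$
I_z(u\,dz)=u\blacktriangleright s_z
$$
is a bimodule isomorphism over the chart, of the form $\mathrm{id}+O(\lambda)$.

*Independence of the chart.* Fix $z$, and let $w$ be another chart. On the overlap, $I_z^{-1}I_w$ is an automorphism of the bimodule (1). By left linearity it has the form $u\,dz\mapsto(u\star_+c_w)\,dz$. By right linearity, $c_w$ is central. Since the Poisson bracket is nondegenerate, $c_w$ is locally constant. Also $c_z=1$.

Fix a point $p$ of the overlap and an integer $r$. Modulo $\lambda^r$, the construction of $c_w$ takes finitely many differentiations and algebraic operations. Its value at a point therefore depends only on a finite jet of $w$ there.

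Choose $p'\ne p$ in a $z$-coordinate ball $V$ about $p$. Choose a polynomial map $\tilde w(z)$ that agrees to sufficiently high order with $w$ at $p$ and with $z$ at $p'$. It gives local coordinates on the part of $V$ where its Jacobian is nonzero. That set contains $p$ and $p'$. It is connected, being the complement of a proper complex analytic subset of a ball. Hence
$$
c_w(p)\equiv c_{\tilde w}(p)=c_{\tilde w}(p')\equiv c_z(p')=1\pmod{\lambda^r}.
$$
As $r$ is arbitrary, $c_w=1$. So the $I_z$ glue to the required operator $I$. ∎

### Remark on vector bundles

The separation of variables theorem for bundles [NW, Theorem 3] is independent of the Morita theorem. With the ideals of Lemma 2, its original proof condenses as follows.

For a bundle $E$ with a connection of $(1,1)$-curvature $R^E$, let $r_E$ solve (7) for $\circ_+$ with $R$ replaced by $R-i\lambda R^E$. The recursion gives $r_E\in\mathfrak a\cap\mathfrak b$, now with matrix coefficients. All four products in that theorem have the form $\sigma(\tau A\circ_+\tau B)$, where for $A\in\Gamma(\operatorname{Hom}(E,F))$
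$$
\tau A=A+\delta^{-1}\Big(D\,\tau A+\tfrac i\lambda\big(r_F\circ_+\tau A-\tau A\circ_+r_E\big)\Big).
$$
Here each of $E$ and $F$ is the given bundle or the trivial line bundle.

On an open set where $\nabla^{1,0}A=0$, this recursion preserves $A+\mathfrak a$. On one where $\nabla^{0,1}B=0$, the recursion for $B$ preserves $B+\mathfrak b$. Since $\mathfrak a$ is a right ideal and $\mathfrak b$ is a left ideal, $\sigma(\tau A\circ_+\tau B)=AB$ in either case. These are all the assertions of that theorem.
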